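\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\curl}{curl}

\title{Sharp conditions for the well-posedness of the\\ Stokes-Coriolis system over a rough surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary 3d Stokes-Coriolis system above a graph, with Dirichlet data that do not decay. The graph has no regularity, and it may be tilted and unbounded. We prove well-posedness when the large-scale slope of the roughness satisfies a Dini condition, and we show that uniqueness fails without this condition. We obtain the optimal decay rate and the gradient estimate left open by Dalibard and Prange. We also remove their compatibility condition: every datum has a solution, unique up to a two-dimensional space of Ekman flows, and this solution is uniformly locally bounded if and only if an explicit singular integral of the normal flux is bounded. The proofs use a Hardy inequality produced by the rotation and a compactness argument in anisotropic boxes.
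\end{abstract}

\section{Introduction}

This paper is concerned with the Stokes-Coriolis system
\begin{equation}\label{SC}
\left\{\begin{array}{rll}
-\Delta u+e_3\times u+\na p&=0&\text{in }\Om:=\{x\in\R^3,\ x_3>\om(x_h)\},\\
\na\cdot u&=0&\text{in }\Om,\\
u&=u_0&\text{on }\Gamma:=\pa\Om,
\end{array}\right.
\end{equation}
when $\om$ has no structure and $u_0$ does not decay as $|x_h|\to\infty$. We determine for which bottoms and which data it is well posed, and we describe all its solutions of moderate growth.

The system is the linear model for the boundary layer of a rapidly rotating fluid over a rough floor. The works closest to ours are the following.
\begin{itemize}
\item G\'erard-Varet \cite{GV} treated periodic roughness. For the 2d Stokes system, G\'erard-Varet and Masmoudi \cite{GVM} removed periodicity by combining a transparent boundary condition with the energy method of Ladyzhenskaya and Solonnikov \cite{LS}.
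\item Dalibard and Prange \cite{DP} solved \eqref{SC} for bounded Lipschitz $\om$ and for $u_{0,h}\in H^2_{uloc}$, $u_{0,3}\in H^1_{uloc}$, provided that $u_{0,3}-\na_h\om\cdot u_{0,h}$ is the divergence of a field in $H^{1/2}_{uloc}$. They bounded the integrals of $|\na^qu|^2$ over vertical columns for $q\geq4$, and left the case $q=1$ open.
\item Dalibard and G\'erard-Varet \cite{DGV} solved the nonlinear system for bounded Lipschitz $\om$ and small tangent data in $H^2_{uloc}$, and found the decay rate $x_3^{-1/3}$.
\item Without rotation, rough boundaries have been studied through large-scale regularity in the spirit of Avellaneda and Lin \cite{AL}. See Kenig and Prange \cite{KP}, Zhuge \cite{Zh} for elliptic systems under a large-scale flatness condition, and Higaki, Prange and Zhuge \cite{HPZ} for Stokes boundary layers over bumpy John domains.
\end{itemize}
To our knowledge, \eqref{SC} has not been solved over a non-Lipschitz or unbounded rough bottom, nor without the compatibility condition. Yet common models of sea floors are self-affine, hence neither Lipschitz nor bounded, and away from the poles the rotation axis is not normal to the mean bottom.

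We assume that $\om:\R^2\to\R$ is upper semicontinuous, which only means that $\Om$ is open, and that for some $a\in\R^2$
\begin{equation}\label{H}\tag{H}
|\om(x)-\om(y)-a\cdot(x-y)|\leq R\,\delta(R)\qquad\text{whenever }R\geq1,\ |x-y|\leq R.
\end{equation}
Here $\delta:[1,\infty)\to(0,\infty)$ is a \emph{modulus}: $\delta$ is nonincreasing and $R^{1/4}\delta(R)$ is nondecreasing. The decisive condition is
\begin{equation}\label{D}\tag{D}
\int_1^\infty\delta(R)\frac{dR}{R}<\infty.
\end{equation}
The second monotonicity requirement costs nothing, since \eqref{H} and \eqref{D} persist when $\delta(R)$ is replaced by $\sup_{1\leq\la\leq R}(\la/R)^{1/4}\delta(\la)$. Thus bounded functions are admissible, and so are those with $|\om(x)-\om(y)|\leq K(1+|x-y|)^\beta$ for some $\beta<1$.

Let $\vartheta\geq0$ be a radial mollifier supported in the unit ball (in dimension 2 or 3, according to the context). Set $h:=\vartheta*\om+c_0$, where $c_0=c_0(a,\delta)$ is so large that $B(x,2)\subset\Om$ whenever $x_3\geq h(x_h)$. Then $h-\om$ and all derivatives of $h$ are bounded. We put
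\[
t(x):=x_3-h(x_h),\qquad r(x):=(1+\max(t(x),0))^{1/3},\qquad\Om^b:=\Om\cap\{t<3\}.
\]
A \emph{datum} is a divergence-free field $u_0\in H^1_{uloc}(\Om^b)$, and its \emph{flux} is
\[
\nu:=(u_{0,3}-\na_hh\cdot u_{0,h})|_{t=0}\in L^2_{uloc}(\R^2).
\]
A \emph{solution} of \eqref{SC} is a divergence-free field $u$ with the following properties: $\|u\|_{H^1(\Om\cap B(0,R))}$ grows at most polynomially; $\phi(u-u_0)\in H^1_0(\Om)$ for all $\phi\in C^\infty_c(\{t<3\})$; and the equation holds against all divergence-free fields of $H^1_0(\Om)$ with bounded support. We measure growth by
\[
M_u(R,y):=R^{-5/2}\|u\|_{L^2(Q_R(y))},\qquad Q_R(y):=\{x\in\Om,\ |x_h-y|<R,\ t(x)<R^3\},
\]
and we write $[\alpha]:=\alpha_1+\alpha_2+3\alpha_3$ for $\alpha\in\mathbb N^3$. Our first result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{H} and \eqref{D}. Let $u_0$ be a datum such that
\begin{equation}\label{comp}
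\nu=\na_h\cdot G\quad\text{for some }G\in L^2_{uloc}(\R^2)^2,
\end{equation}
and let $\mathcal N:=\|u_0\|_{H^1_{uloc}}+\|G\|_{L^2_{uloc}}$. Then \eqref{SC} has a unique solution with $M_u(R,0)\to0$ as $R\to\infty$. It satisfies
\begin{gather}
\|u\|_{H^1(\Om\cap B(x,1))}\leq\frac{C\mathcal N}{r(x)}\quad(x\in\Om),\qquad
|\pa^\alpha u(x)|\leq\frac{C_\alpha\mathcal N}{r(x)^{1+[\alpha]}}\quad(t(x)\geq0),\label{decay}\\
\sup_{l\in\mathbb Z^2}\int_{l+[0,1]^2}\int_{\om(x_h)}^\infty|\na u|^2\leq C\mathcal N^2.\label{grad}
\end{gather}
\end{theorem}

We next drop \eqref{comp}. Let $\Pi:=\{b\in\R^3,\ b_3=a\cdot b_h\}$. Let $\cT$ be the Calder\'on-Zygmund operator on $\R^2$ with symbol $i\xi^\perp/(|\xi|-ia\cdot\xi^\perp)$. On bounded functions it is defined up to constants. When $a=0$, it is the rotated Riesz transform.

\begin{theorem}\label{thm2}
Assume \eqref{H} and \eqref{D}.
\begin{enumerate}
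\item[(i)] For each $b\in\Pi$ there is a solution $\cE_b\in H^1_{uloc}(\Om)$ with $u_0=0$ which tends to $b$ uniformly as $t\to\infty$. These \emph{Ekman flows} are the only solutions with $u_0=0$ and $M_u(R,0)=O(R^\mu)$ for some $\mu<1$.
\item[(ii)] Every datum has a solution with
\[
\|u\|_{H^1(\Om\cap B(x,1))}\leq C\|u_0\|_{H^1_{uloc}}\log(2+|x_h|+r(x))\qquad(x\in\Om).
\]
\item[(iii)] A datum has a solution in $H^1_{uloc}(\Om)$ if and only if $\cT(\vartheta*\nu)\in L^\infty(\R^2)$.
\end{enumerate}
\end{theorem}

The condition on the bottom cannot be weakened.

\begin{theorem}\label{thm3}
Let $\delta$ be a modulus for which \eqref{D} fails. There is a smooth Lipschitz function $\om$, satisfying \eqref{H} with $a=0$, for which \eqref{SC} with $u_0=0$ has a nonzero solution $u\in H^1_{uloc}(\Om)$ that tends to zero uniformly as $t\to\infty$.
\end{theorem}

Finally, our linear estimates extend the velocity part of \cite[Theorem 1]{DGV} to the present bottoms and data. Set $\|u\|_X:=\sup_{x\in\Om}r(x)\|u\|_{(H^1\cap L^4)(\Om\cap B(x,1))}$.

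\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm1}, there is $\eps_0>0$ with the following property. If $\mathcal N':=\mathcal N+\|u_0\|_{L^4_{uloc}}\leq\eps_0$, then \eqref{SC} with the additional term $u\cdot\na u$ has a solution with $\|u\|_X\leq C\mathcal N'$. It is the only one with $\|u\|_X\leq C\eps_0$.
\end{corollary}

\begin{remark}\rm
\begin{itemize}
\item If $\om$ is Lipschitz, every field in $H^{1/2}_{uloc}(\Gamma)$ is the trace of a datum. Indeed, one localizes it, lets the flux of each piece leave through the top of its cell, and uses the solenoidal extension of \cite[Chapter III]{Galdi}. Moreover
\begin{equation}\label{fluxes}
\nu=(u_{0,3}-\na_h\om\cdot u_{0,h})|_\Gamma-\na_h\cdot\int_\om^hu_{0,h}\,dx_3.
\end{equation}
Hence Theorem \ref{thm1} covers all the data of \cite{DP}, and \eqref{grad} is the missing case $q=1$.
\item The rate $r^{-1}\approx t^{-1/3}$ is optimal. For $\om=0$ and small $\xi$, the slow mode of \cite[Lemma 2.4]{DP} gives a solution with $u_3=|\xi|e^{i\xi\cdot x_h-\la_1x_3}$, $\la_1\sim|\xi|^3$ and $\mathcal N=O(1)$.
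\item For $\om=0$, $\cE_b$ is the classical spiral $(1-e^{-(1+i)x_3/\sqrt2})b$, in complex notation, and its pressure is linear. It obeys both bounds in the statement of \cite[Theorem 1]{DP}. The uniqueness asserted there must therefore be read with a normalization that excludes these flows.
\item The datum $e_3$ violates \eqref{comp} but has a bounded solution. The datum $\tanh(x_1)e_3$ has none in $H^1_{uloc}$, over any admissible bottom, because the Hilbert transform of a step is unbounded.
\item We do not treat the nonlinear system with large data, or with a nonzero flow at infinity.
\end{itemize}
\end{remark}

Two difficulties prevent us from following \cite{DP}.
\begin{enumerate}
\item No plane stays at bounded distance from $\Gamma$. Thus there is no Dirichlet to Neumann operator, and no channel with a Poincar\'e inequality. We use instead a weighted Hardy inequality which holds for solutions only, and which quantifies the Taylor-Proudman constraint.
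\item The pressure cannot be estimated up to $\Gamma$, and far from $\Gamma$ it is much larger than the velocity. Near $\Gamma$ we adapt the test function of \cite[Section 3.2]{DP}. Away from $\Gamma$ we exploit the geostrophic balance.
\end{enumerate}
The overall scheme (compactness, iteration, duality) is that of \cite{AL,KP,HPZ}, transposed to boxes of size $R\times R\times R^3$. The weights in Proposition \ref{prop:decay} are those of \cite{DGV}.

Section \ref{sec:tools} collects the tools, and Section \ref{sec:est} contains the main estimates. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec:ex}, Theorem \ref{thm2} in Section \ref{sec:uni}, and Theorem \ref{thm3} in Section \ref{sec:counter}. Two technical lemmas are proved in the appendices.

\subsection*{Notations}

We write $v^\perp=(-v_2,v_1)$, $\na^\perp=(-\pa_2,\pa_1)$ and $\|u\|_{H^1_{uloc}(A)}=\sup_x\|u\|_{H^1(A\cap B(x,1))}$, and similarly for $L^p_{uloc}$. Constants in $\ls$ and $\approx$ depend only on $a$, $\delta$ and explicit parameters. In sums, $\la$ and $\rho$ run over $\{1,2,4,\dots\}$. We fix a smooth nondecreasing function $\eta_0$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and we set $\eta:=\eta_0(t)$.

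Let $\cH$ be the space of divergence-free fields $u$ with $\phi u\in H^1_0(\Om)$ for all $\phi\in C_c^\infty(\R^3)$. They are extended by zero. A \emph{source} is a pair $\ff=(F,f)$ of a matrix field and a vector field, square integrable on bounded subsets of $\Om$. We write $Lu=\ff$ if
\[
\int_\Om\na u:\na\varphi+u_h^\perp\cdot\varphi_h=\langle\ff,\varphi\rangle:=\int_\Om F:\na\varphi+f\cdot\varphi
\]
for all $\varphi\in\cH$ with bounded support. We set
\begin{gather*}
\|u\|_{E,A}^2:=\int_A|\na u|^2+r^{-2}|u|^2,\qquad\|\ff\|_{*,A}^2:=\int_A|F|^2+r^2|f|^2,\\
N_u(R,y):=R^{-3/2}\|u\|_{E,Q_R(y)},\qquad D_\ff(R,y):=R^{-3/2}\|\ff\|_{*,Q_R(y)}.
\end{gather*}
We omit $A$ when $A=\Om$, and we omit $y$, $u$, $\ff$ when there is no ambiguity. Note that $M\ls N$, that $N_b\approx|b|$ for a constant field $b$, and that the monotonicity of $R^{1/4}\delta(R)$ gives
\begin{equation}\label{dnorm}
\|\delta(r)/r\|_{L^2(Q_R)}\ls R^{3/2}\delta(R).
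\end{equation}

\section{The reduced system and main tools}\label{sec:tools}

In this section only \eqref{H} is assumed.

\subsection{The reduced system}

If $u$ is divergence free and $Lu=\ff$, then taking the curl gives
\begin{equation}\label{vort}
\pa_3u=-\curl(\Delta u-\na\cdot F+f)\quad\text{in }\Om.
\end{equation}
On horizontal scales $R$ and vertical scales $R^3$, with $R$ large, the homogeneous system reduces to
\begin{equation}\label{red}
\na_h\cdot v_h=0,\qquad\pa_zv_h=\na^\perp\Delta_hv_3,\qquad\pa_zv_3=-\Delta_h\na^\perp\cdot v_h\qquad(z>0).
\end{equation}
These are the classical equations of vertical shear layers, see \cite{MS}. They imply $(\pa_z^2+\Delta_h^3)v=0$. They also imply that there is a function $\psi$, which plays the role of the pressure, with $v_h=\na^\perp\psi$ and $\pa_z\psi=\Delta_hv_3$. We write $v^\sharp:=v_3-a\cdot v_h$. A solution with $v^\sharp|_{z=0}=g$ is formally given by
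\begin{equation}\label{fourier}
\hat v(\xi,z)=e^{-z|\xi|^3}\frac{(i\xi^\perp,|\xi|)}{|\xi|-ia\cdot\xi^\perp}\,\hat g(\xi).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $g$ be bounded together with all its derivatives. There is a solution $v$ of \eqref{red}, smooth on $\{z\geq0\}$, with $v^\sharp|_{z=0}=g$, $v_h|_{z=0}=\cT g$, $v(0,0)=g(0)e_3$, and
\begin{equation}\label{vder}
|\pa^\alpha v|\leq C_\alpha(g)(1+z)^{-[\alpha]/3}\qquad(\alpha\neq0).
\end{equation}
Here $C_\alpha(g)$ is controlled by a $C^k$ norm of $g$. In particular $|v|=O(\log(2+|x_h|+z))$. If $\cT g$ is bounded, so is $v$.
\end{lemma}

\begin{proof}
Let $g_j$, $j\in\mathbb Z$, be the Littlewood-Paley piece of $g$ with $|\xi|\approx2^{-j}$, and define $v_j$ from $g_j$ by \eqref{fourier}. For every $n$,
\[
|\pa^\alpha v_j|\leq C_{\alpha,n}(g)\,2^{-j[\alpha]}(1+8^{-j}z)^{-n}\min(1,2^{jn}).
\]
Hence $v:=g(0)e_3+\sum_j(v_j-v_j(0,0))$ has the required traces and satisfies \eqref{vder}. The logarithmic bound follows by integrating \eqref{vder} along a path that goes up to height $(1+|x_h|)^3$, across, and then vertically to the point. Finally $v(\cdot,z)=e^{-z|D|^3}v(\cdot,0)$, and the kernel of $e^{-|D|^3}$ is $O((1+|x_h|)^{-5})$. This gives the last claim.
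\end{proof}

\subsection{Approximate solutions}

To transplant solutions of \eqref{red} into $\Om$ we need a regularized height.

\begin{lemma}\label{lem:s}
There is a smooth function $s\geq0$, vanishing for $t\leq3$, with $1+s\approx r^3$, such that $\sigma:=s-x_3+a\cdot x_h$ satisfies in $\Om$
\[
|\na_h\sigma|+r^2|\pa_3\sigma|+r|\na^2\sigma|\ls\delta(r).
\]
\end{lemma}

\begin{proof}
For $j\geq0$, let $\om_j$ be the mollification of $\om-a\cdot x_h$ at scale $2^j$. By \eqref{H}, $\om_j-(\om-a\cdot x_h)=O(2^j\delta(2^j))$, and $|\na^k\om_j|\ls2^{j(1-k)}\delta(2^j)$ for $k=1,2$. Take a partition of unity $\zeta_j(t)$, supported where $r\approx2^j$, with $|\zeta_j^{(k)}|\ls8^{-jk}$. Set
\[
s_0:=x_3-a\cdot x_h-\sum_j\zeta_j(t)\om_j(x_h)=t+O(r).
\]
The first and second derivatives of $\zeta_j(t(x))$ are $O(r^{-3})$. Since $\sum\zeta_j=1$, they multiply only differences $\om_j-\om_{j\pm1}=O(r\delta(r))$. So $s_0$ satisfies the derivative bounds, and $s:=\eta_0(t-C)s_0$ works for $C$ large.
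\end{proof}

We write $\tilde\phi(x):=\phi(x_h,s(x))$.

\begin{lemma}\label{lem:approx}
Let $v$ be a smooth solution of \eqref{red} on $\{z\geq0\}$ with $|\pa^\alpha v|\leq A(1+z)^{-[\alpha]/3}$ for $1\leq[\alpha]\leq5$. There is a smooth divergence-free field $U[v]$, linear in $v$ and equal to $v^\sharp(x_h,0)e_3$ in $\Om^b$, such that $LU[v]=(F,f)$ with
\[
|U[v]-\tilde v|+r|\na(U[v]-\tilde v)|+r|F|+r^2|f|\ls(A+|\tilde v|)\,\delta(r).
\]
\end{lemma}

\begin{proof}
Let $\gamma:=\na_h\Delta_h\psi-a^\perp\Delta_hv_3$. By \eqref{red}, the field $(v_h+\gamma,v^\sharp)$ is divergence free. So is its Piola transform
\[
U:=\big(\pa_3s\,(\tilde v_h+\tilde\gamma),\ \tilde v^\sharp-\na_hs\cdot(\tilde v_h+\tilde\gamma)\big).
\]
Let $m:=A+|\tilde v|$. We have
\[
U-\tilde v=\big(\tilde\gamma+\pa_3\sigma\,(\tilde v_h+\tilde\gamma),\ a\cdot\tilde\gamma-\na_h\sigma\cdot(\tilde v_h+\tilde\gamma)\big),
\]
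with $|\tilde\gamma|+r|\na\tilde\gamma|\ls mr^{-2}\ls m\delta(r)$. This gives the bounds on $U-\tilde v$. Now take
\[
F:=\na U-(\widetilde{\na_hv},0),\qquad f:=-\na_h\cdot\widetilde{\na_hv}+e_3\times U+\na\tilde\psi.
\]
Then $LU=(F,f)$ and $|F|\ls m\delta(r)/r$. Up to terms $O(m\delta(r)r^{-2})$, the components $f_h$ and $f_3$ are the values at $z=s$ of
\[
-\Delta_hv_h+v_h^\perp+\gamma^\perp+\na_h\psi-a\,\pa_z\psi\qquad\text{and}\qquad-\Delta_hv_3+\pa_z\psi.
\]
Both vanish, since $v_h^\perp=-\na_h\psi$, $\pa_z\psi=\Delta_hv_3$ and $\gamma^\perp=\Delta_hv_h+a\Delta_hv_3$.
\end{proof}

For a constant $b\in\Pi$, we obtain a field $U_b:=U[b]\in\cH$. By \eqref{dnorm},
\begin{equation}\label{Ub}
N_{U_b-b}(R)+D_{LU_b}(R)\ls|b|\,\delta(R).
\end{equation}

\subsection{A Hardy inequality and solutions of finite energy}

Let $u_\ell$ be the mollification of $u$ in $\R^3$ at scale $\ell$. By \eqref{vort}, if the $\ell$-neighbourhood $A'$ of a set $A$ lies in $\Om\cap\{r\gtrsim\ell\}$, then
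\begin{equation}\label{TP}
\ell^{-1}\|u-u_\ell\|_{L^2(A)}+\ell^2\|\pa_3u_\ell\|_{L^2(A)}\ls\|\na u\|_{L^2(A')}+\|\ff\|_{*,A'}.
\end{equation}

\begin{lemma}\label{lem:hardy}
If $u\in\cH$, $Lu=\ff$ and $R\geq1$, then
\[
\|r^{-1}u\|_{L^2(Q_R)}\ls\|\na u\|_{L^2(Q_{2R})}+\|\ff\|_{*,Q_{2R}}+R^{-1}\|u\|_{L^2(Q_{2R}\cap\{t>R^3/2\})}.
\]
\end{lemma}

\begin{proof}
On $\{t\leq1\}$ we use the Poincar\'e inequality on vertical segments. Let $2^J\leq R^3<2^{J+1}$, and set
\[
S_j:=\{|x_h-y|<R,\ 2^j<t<2^{j+1}\},\qquad\beta_j:=2^{-j/3}\|u\|_{L^2(S_j)}.
\]
For $0\leq j<J$, apply \eqref{TP} with $A=S_j\cup S_{j+1}$ and $\ell=c2^{j/3}$. If $c$ is small, then $A'\subset Q_{2R}\cap\{2^{j-1}<t<2^{j+3}\}$. Call $g_j$ the right-hand side of \eqref{TP}. Comparing the values of $u_\ell$ at heights $t$ and $2t$, we get
\[
\|u_\ell\|_{L^2(S_j)}\leq2^{-1/2}\|u_\ell\|_{L^2(S_{j+1})}+C2^j\|\pa_3u_\ell\|_{L^2(A)}.
\]
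Hence $\beta_j\leq2^{-1/6}\beta_{j+1}+Cg_j$, and so $\sum_{j\leq J}\beta_j^2\ls\beta_J^2+\sum_{j<J}g_j^2$. The sets $A'$ have bounded overlap, and the lemma follows.
\end{proof}

Let $L^*$ be the operator obtained by reversing the rotation. By the reflection $x_2\mapsto-x_2$, everything we prove for $L$ holds for $L^*$.

\begin{lemma}\label{lem:S}
There are linear maps $S,S^*:\{\|\ff\|_*<\infty\}\to\cH$ such that $LS\ff=L^*S^*\ff=\ff$ and
\[
\|S\ff\|_E+\|S^*\ff\|_E\ls\|\ff\|_*,\qquad\langle\ff',S\ff\rangle=\langle\ff,S^*\ff'\rangle.
\]
\end{lemma}

\begin{proof}
Add the friction term $\eps r^{-2}u$ to $L$ and to $L^*$, and solve by the Lax-Milgram lemma among the fields of $\cH$ supported in $\overline{B(0,n)}$. The two solution operators are adjoint, and bounded uniformly in $n$. Take weak operator limits along a subsequence $n\to\infty$. We obtain $u\in\cH$ with
\[
\|u\|_E<\infty,\qquad Lu=(F,f-\eps r^{-2}u),\qquad\|\na u\|_{L^2}^2\leq\|\ff\|_*\|u\|_E.
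\]
Let $R\to\infty$ in Lemma \ref{lem:hardy}. The last term tends to zero because $r^{-1}u\in L^2$, so
\[
\|r^{-1}u\|_{L^2}\ls\|\na u\|_{L^2}+\|\ff\|_*+\eps\|r^{-1}u\|_{L^2}.
\]
Thus $\|u\|_E\ls\|\ff\|_*$ uniformly for small $\eps$. The same holds for $L^*$. We conclude by taking weak operator limits along a subsequence $\eps\to0$.
\end{proof}

\subsection{Lifting of the data and interior estimates}

The next two lemmas are proved in the appendices.

\begin{lemma}\label{lem:lift}
If $u_0$ satisfies \eqref{comp}, there is a divergence-free field $V$ on $\Om$, equal to $u_0$ for $t\leq0$ and to $0$ for $t\geq3$, with $\|V\|_{H^1_{uloc}}\ls\mathcal N$. For any datum $u_0$, the datum $u_0-(\vartheta*\nu)e_3$ satisfies \eqref{comp} with $\mathcal N\ls\|u_0\|_{H^1_{uloc}}$.
\end{lemma}

\begin{lemma}\label{lem:int}
Let $R\geq8$ and $\cC_R:=\{|x_h|<R,\ |x_3|<R^3\}$. Suppose that $u$ is divergence free and $-\Delta u+e_3\times u+\na p=-\na\cdot F$ in $\cC_R$. Then
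\[
\|u\|_{H^1(B(0,1))}\ls R^{-5/2}\|u\|_{L^2(\cC_R)}+R\|F\|_{L^2_{uloc}(\cC_R)}.
\]
If $F=0$, then $|\pa^\alpha u(0)|\ls R^{-5/2-[\alpha]}\|u\|_{L^2(\cC_R)}$ for all $\alpha$.
\end{lemma}

We apply Lemma \ref{lem:int} as follows. If $t(x)$ is large, let $R$ be the power of $2$ with $R^3/16\leq t(x)<R^3/2$. Then $R\approx r(x)$ and
\[
x+\cC_{R/4}\subset W_R(x_h),\qquad\text{where }W_R(y):=Q_R(y)\cap\{t>R^3/64\}.
\]
When $t(x)\geq0$ is bounded, pointwise estimates follow from the usual interior regularity for the Stokes system.

\subsection{Strategy of the proof}

A source of size one on $Q_R\cap\Om^b$ has $D(R)\approx R^{-1/2}$, which is summable over dyadic scales. So the problem is to show that $N(\rho)$ is controlled by $N(R)$ when $\rho\ll R$. For this we prove that, in a large box, every solution is close to one of the fields $U_b$. By \eqref{Ub}, subtracting $U_b$ costs a relative error $\delta(R)$ at each scale. This is where \eqref{D} enters.

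\section{Estimates near the rough bottom}\label{sec:est}

Here we assume \eqref{H} and $\delta(R)\to0$ as $R\to\infty$. All estimates are uniform in the base point $y$. The key lemma is the following.

\begin{lemma}\label{lem:key}
Let $0<\mu<1$. There are $\theta\in\{4^{-k},\ k\geq1\}$, $R_0$ and $C$ with the following property. If $u\in\cH$, $Lu=\ff$ and $R\geq R_0$, then for some $b\in\Pi$
\[
|b|\leq CN_u(R),\qquad N_{u-U_b}(\theta R)\leq\theta^\mu N_u(R)+CD(R).
\]
\end{lemma}

We first draw its consequences, and prove it in Section \ref{ssec:key}.

\subsection{Induction}

For a large constant $C_1$, let $\Theta(\rho,R):=\exp\big(C_1\sum_{\rho\leq\la\leq R}\delta(\la)\big)$. Since $\delta\to0$, we have $\Theta(\rho,R)\ls(R/\rho)^{1/4}$. Under \eqref{D}, $\Theta$ is bounded.

\begin{proposition}\label{prop:in}
Let $u\in\cH$, $Lu=\ff$, and let $1\leq\rho\leq R$ be powers of $2$. Then
\begin{equation}\label{in}
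N(\rho)\ls\Theta(\rho,R)N(R)+\sum_{\rho\leq\la\leq R}\Theta(\rho,\la)D(\la).
\end{equation}
If \eqref{D} holds and $\ff=0$ in $Q_R$, then also
\begin{equation}\label{in2}
\rho^{-3/2}\|\na u\|_{L^2(Q_\rho)}\ls\big((\rho/R)^{1/2}+\delta(\rho)\big)N(R).
\end{equation}
\end{proposition}

\begin{proof}
Take $\mu=1/2$, $R_k:=\theta^kR$ and $b_0:=0$. As long as $R_k\geq R_0$, apply Lemma \ref{lem:key} to $u-U_{b_k}$ at scale $R_k$, and use \eqref{Ub}. We obtain $b_{k+1}\in\Pi$ such that $X_k:=N_{u-U_{b_k}}(R_k)$ satisfies
\begin{equation}\label{rec}
|b_{k+1}-b_k|\leq CX_k,\qquad X_{k+1}\leq\theta^{1/2}X_k+CD(R_k)+C\delta(R_k)|b_k|.
\end{equation}
Then $Y_k:=|b_k|+C(1-\theta^{1/2})^{-1}X_k$ satisfies
\[
Y_{k+1}\leq(1+C'\delta(R_k))Y_k+C'D(R_k).
\]
Since $N_u(R_k)\ls Y_k$, this proves \eqref{in} at the scales $R_k$. Every other scale $\rho$ is comparable to a larger $R_k$.

Under the additional assumptions we get $|b_k|\ls N(R)$. As $\delta$ is nonincreasing, \eqref{rec} then gives $X_k\ls(\theta^{k/2}+\delta(R_k))N(R)$. Together with \eqref{Ub}, this is \eqref{in2}.
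\end{proof}

\begin{corollary}\label{cor:ex}
Suppose that $\sum_\la\Theta(1,\la)D_\ff(\la,0)<\infty$. Then $S(\ff\mathbf 1_{Q_n(0)})$ converges in $H^1_{loc}(\R^3)$ to a field $S\ff\in\cH$ with $LS\ff=\ff$. For all $y$ and all dyadic $\rho\geq1$,
\begin{equation}\label{exbound}
N_{S\ff}(\rho,y)\ls\sum_{\la\geq\rho}\Theta(\rho,\la)D_\ff(\la,y).
\end{equation}
\end{corollary}

\begin{proof}
If $\|\ff\|_*<\infty$, then $N_{S\ff}(R)=O(R^{-3/2})$, and \eqref{exbound} follows by letting $R\to\infty$ in \eqref{in}. Applying this to differences of truncations, we see by dominated convergence that the sequence is Cauchy.
\end{proof}

\subsection{A Caccioppoli estimate}

\begin{lemma}\label{lem:cacc}
For every $\eps>0$ there are $C_\eps$ and $R_\eps$ such that, if $u\in\cH$, $Lu=\ff$ and $R\geq R_\eps$, then
\[
N(R)\leq\eps N(4R)+C_\eps\big(M(4R)+D(4R)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $y=0$, $h(0)=0$ and $R$ is large. Thus $|h|\leq C_2R\ll R^3$ for $|x_h|\leq4R$. Norms of $u$ and $\ff$ are taken over $Q_{4R}$, and $\|\cdot\|$ is the $L^2$ norm. Set
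\[
H:=\|u\|_E+\|\ff\|_*,\qquad K:=R^{-1}\|u\|+\|\ff\|_*+R^{-1/2}H,
\]
so that $K\ls H\leq R^{1/2}K$. By Lemma \ref{lem:hardy} and Young's inequality, it suffices to prove
\begin{equation}\label{goal}
\int_{Q_{2R}}|\na u|^2\ls KH.
\end{equation}

Let $Z:=\{|x_h|<3R,\ |x_3|<20R^3\}$. Choose $\chi,\tilde\chi\in C_c^\infty(Z;[0,1])$, each a fixed function of $(x_h/R,x_3/R^3)$ that is independent of $x_3$ for $|x_3|<R^3$. We require that $\chi=1$ on $Q_{2R}$ and that $\tilde\chi=1$ on the support of $\chi$. Let $p\in L^2_{loc}(\Om)$ be the pressure. A bar denotes convolution with $\vartheta$, and norms of $p$ and $\bar p$ are taken over $Z\cap\{t>0\}$. In that region
\begin{equation}\label{moll}
\na\bar p=\Delta\bar u-e_3\times\bar u-\na\cdot\bar F+\bar f.
\end{equation}

\emph{Step 1: interior bounds on the pressure.} Since $\vartheta$ is radial, there is a kernel $k$ supported in the closed unit ball with $\phi-\bar\phi=\Delta k*\phi$ for all $\phi$, and $|\hat k(\xi)|\ls(1+|\xi|)^{-2}$. We have $\Delta p=\na^\perp\cdot u_h+\na\cdot(f-\na\cdot F)$. Together with \eqref{moll}, this gives
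\begin{equation}\label{p1}
\|p-\bar p\|\ls H,\qquad\|\na\bar p\|\ls\|u\|+\|\ff\|_*\ls RK.
\end{equation}

We claim that, after adding a constant to $p$,
\begin{equation}\label{p2}
\|\bar p\|\ls R^2K.
\end{equation}
For $C_2R<z<20R^3$, let $m(z)$ and $m_1(z)$ be the horizontal averages of $\bar p$ and of $\pa_3\bar u_3-\bar F_{33}$ against $R^{-2}\vartheta(x_h/R)$. Then $R\|m_1\|_{L^2}\ls H$. By the third component of \eqref{moll} and horizontal integration by parts,
\[
\int|(m-m_1)'|\,dz\ls\int_{Q_{4R}}R^{-4}|u|+R^{-3}|F|+R^{-2}|f|\ls R^{-1/2}K.
\]
Here we used $|Q_{4R}|\approx R^5$ and $\|r^{-1}\|_{L^2(Q_{4R})}\approx R^{3/2}$. Hence, for a suitable constant $c$, the $L^2$ norm of $m-c$ over $Z\cap\{x_3>C_2R\}$ is $O(R^2K)$. The claim follows from \eqref{p1} and the Poincar\'e inequality, used on horizontal discs in $\{x_3>C_2R\}$ and on vertical segments of length $O(R)$ below.

\emph{Step 2: a trace bound.} Let $\eta_\tau:=\eta_0(t-\tau)$ and
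\[
T^2:=\sup_{\tau\geq0}\int\tilde\chi\,\pa_3\eta_\tau\,\bar p^2<\infty.
\]
Since $\eta=\int_0^\infty\pa_3\eta_\tau\,d\tau$,
\begin{equation}\label{p3}
\int\tilde\chi\,\eta\,r^{-2}\bar p^2\leq T^2\int_0^{CR^3}(1+\tau)^{-2/3}d\tau\ls RT^2.
\end{equation}
Integrating by parts and using $\pa_3\bar p=\na\cdot(\na\bar u_3-\bar F_3)+\bar f_3$, where $F_3$ is the third row of $F$, we get
\[
\int\tilde\chi\,\pa_3\eta_\tau\,\bar p^2=-\int\eta_\tau\,\pa_3\tilde\chi\,\bar p^2+2\int\na(\eta_\tau\tilde\chi\bar p)\cdot(\na\bar u_3-\bar F_3)-2\int\eta_\tau\tilde\chi\,\bar p\,\bar f_3.
\]
As $|\na\eta_\tau|\ls\pa_3\eta_\tau\ls1$, the bounds \eqref{p1}--\eqref{p3} yield
\[
T^2\ls RK^2+(RK+T)H+R^{1/2}T\|\ff\|_*.
\]
Therefore
\begin{equation}\label{p4}
T^2\ls RKH,\qquad\text{and in particular}\qquad T\ls R^{1/2}H\leq RK.
\end{equation}

\emph{Step 3: the test function.} Let $A:=\int_{-\infty}^{x_3}u_h$ and
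\[
\varphi:=\chi u-(1-\eta)(A\cdot\na_h\chi)\,e_3.
\]
Because $\Om$ is an epigraph, the vertical primitive of a function in $C_c^\infty(\Om)$ is supported in a closed subset of $\Om$. By density, $\varphi\in H^1_0(\Om)$. The $H^1$ norm of $A$ on $Q_{4R}\cap\{t<2\}$ is $O(H)$, so that
\[
\|\varphi\|_E\ls H,\qquad\|\na\varphi-\chi\na u\|\ls K.
\]
The divergence of $\varphi$ is
\[
q:=\eta\,u\cdot\na\chi+\pa_3\eta\,A\cdot\na_h\chi.
\]
It has zero mean, it is supported in $\{t\geq1\}$, and $\|q\|\ls K$. Using Bogovskii's operator \cite[Chapter III]{Galdi}, write $\varphi$ as the sum of a field in $\cH$ and an $H^1$ field with compact support in $\Om$. This justifies testing the equation, pressure included, against $\varphi$. The Coriolis term vanishes, and by \eqref{p1}
\[
\int\chi|\na u|^2=\int\bar p\,q+O(KH).
\]
By \eqref{p2} and \eqref{p4},
\[
\Big|\int\bar p\,\eta\,u_3\pa_3\chi\Big|\ls R^{-3}\|\bar p\|\|u\|\ls K^2,\qquad
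\Big|\int\bar p\,\pa_3\eta\,A\cdot\na_h\chi\Big|\ls R^{-1}TH\ls KH.
\]

\emph{Step 4: the geostrophic term.} It remains to bound $\int u_h\cdot Y$, where $Y:=\eta\,\bar p\,\na_h\chi$. By \eqref{p1}--\eqref{p4},
\[
\|\na Y\|\ls K,\qquad\|r^{-1}Y\|\ls R^{-1/2}T\ls H.
\]
The horizontal part of \eqref{moll}, combined with $u_h=\bar u_h+\Delta k*u_h$, reads
\[
u_h=\na^\perp\bar p+\Delta(k*u_h-\bar u_h^\perp)+(\na\cdot\bar F-\bar f)_h^\perp.
\]
After one integration by parts, all the terms but the first contribute $O(H\|\na Y\|+\|\ff\|_*\|r^{-1}Y\|)=O(KH)$. For the first one,
\[
\Big|\int\na^\perp\bar p\cdot Y\Big|=\frac12\Big|\int\bar p^2\,\na^\perp\eta\cdot\na_h\chi\Big|\ls R^{-1}T^2\ls KH.
\]
This proves \eqref{goal}.
\end{proof}

Let $u\in\cH$ be a solution with $u_0=0$. Since $N$ grows at most polynomially, we can iterate Lemma \ref{lem:cacc} with any small enough $\eps$. For large $R$ this gives
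\begin{equation}\label{MN}
N(R)\leq C_\eps\sum_{k\geq1}\eps^{k-1}M(4^kR).
\end{equation}

\subsection{Proof of the key lemma}\label{ssec:key}

We argue by contradiction; the constants $\theta$ and $C_0$ are fixed below. Suppose that the lemma fails for all $R_0$ and $C$. Then there are bottoms $\om_n$ satisfying \eqref{H}, radii $R_n\to\infty$, and fields $u_n\in\cH$ with $Lu_n=\ff_n$, such that $N_{u_n}(R_n)=1$ and
\begin{equation}\label{contra}
N_{u_n-U_b}(\theta R_n)>\theta^\mu+nD_{\ff_n}(R_n)\qquad\text{for all }b\in\Pi\text{ with }|b|\leq C_0.
\end{equation}
Taking $b=0$ shows that $D_{\ff_n}(R_n)\to0$. We assume $y=0$ and $h_n(0)=0$, and we set
\[
v_n(X):=u_n(R_nX_h,R_n^3X_3)\quad\text{on }\cC:=\{|X_h|<1/2,\ |X_3|<1/2\}.
\]

\emph{Step 1: compactness.} We have $v_n=0$ for $X_3<-CR_n^{-2}$, and
\[
\int_\cC|\na_hv_n|^2+(|X_3|+R_n^{-2})^{-2/3}|v_n|^2\ls1.
\]
So the $L^2$ norm of $v_n$ on $\{X_3<\eps\}$ is $O(\eps^{1/3})+o(1)$. On $\{X_3>\eps\}$, we use \eqref{TP} with $\ell=\eps R_n$. It shows that $v_n$ lies at distance $O(\eps)$ in $L^2$ from a sequence which is bounded in $H^1$. Hence a subsequence converges in $L^2(\cC)$ to a field $v$ vanishing for $X_3<0$, and $\na_hv_n\rightharpoonup\na_hv$ in $L^2(\cC)$. Passing to the limit in \eqref{vort} and in $\na\cdot u_n=0$, we find that $v$ solves \eqref{red} in $\cC^+:=\cC\cap\{X_3>0\}$. It follows from \eqref{red} that $X_3\mapsto v(\cdot,X_3)$ is smooth up to $X_3=0$, with values in distributions.

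\emph{Step 2: the boundary condition.} Let $\phi\in C_c^\infty(\cC)$ and $\Psi(x):=R_n\phi(x_h/R_n,x_3/R_n^3)$. We test the equation against
\[
\varphi:=\na s\times\na\Psi=\big(\pa_3s\,\na^\perp\Psi-\pa_3\Psi\,\na^\perp s,\ -\na_hs\cdot\na^\perp\Psi\big)\in\cH.
\]
Let $\varphi^0:=(\na^\perp\Psi,a\cdot\na^\perp\Psi)$. By Lemma \ref{lem:s}, $\|\varphi\|_E=O(R_n^{3/2})$ and
\begin{align*}
\na\varphi&=(\na_h\varphi^0,0)+O(\delta(r)/r),\\
u_{n,h}^\perp\cdot\varphi_h&=u_{n,h}\cdot\na_h\Psi+a\cdot u_{n,h}\,\pa_3\Psi+O(|u_n|\delta(r)/r^2).
\end{align*}
Moreover $\int u_{n,h}\cdot\na_h\Psi=-\int u_{n,3}\pa_3\Psi$. By \eqref{dnorm}, the error terms and the source contribute $o(R_n^3)$. Dividing by $R_n^3$ and passing to the limit, we obtain
\[
\int_{\cC^+}\na_hv:\na_h(\na^\perp\phi,a\cdot\na^\perp\phi)=\int_{\cC^+}v^\sharp\,\pa_3\phi.
\]
Take $\phi=\phi_1(X_h)\phi_2(X_3/\eps)$ and let $\eps\to0$. This gives $v^\sharp|_{X_3=0}=0$.

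\emph{Step 3: regularity of the limit.} The odd extension of $v^\sharp$ is annihilated in $\cC$ by $\pa_3^2+\Delta_h^3$. This operator is semi-elliptic, hence hypoelliptic \cite[Section 11.1]{Hor}. So $v^\sharp$ is smooth up to $X_3=0$, with local $C^k$ bounds in terms of its $L^2$ norm. Next, \eqref{red} gives $\pa_3v^\sharp=-\Delta_h(\na^\perp\cdot v_h+a\cdot\na^\perp v_3)$. Insert $v_3=v^\sharp+a\cdot v_h$, apply $\na^\perp$, and use $\na_h\cdot v_h=0$. We get
\[
\Delta_h\big(\Delta_h+(a\cdot\na^\perp)^2\big)v_h=-\na^\perp\big(\pa_3v^\sharp+a\cdot\na^\perp\Delta_hv^\sharp\big).
\]
This equation is elliptic in $X_h$. Thus all horizontal derivatives of $v$ are locally square integrable up to $X_3=0$. By \eqref{red}, so are the vertical ones. Consequently there is $C_0=C_0(a,\delta)$ such that $b:=v(0)\in\Pi$ satisfies
\[
|b|\leq C_0,\qquad|v(X)-b|\leq C_0|X|\quad\text{for }|X_h|\leq1/3,\ 0\leq X_3\leq1/3.
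\]

\emph{Step 4: conclusion.} By Steps 1 and 3 and \eqref{Ub}, $\limsup_nM_{u_n-U_b}(\kappa R_n)\ls\kappa$ for each $\kappa\leq1/4$. The source of $u_n-U_b$ has $D(R_n)\to0$. Let $\mathsf n(\kappa):=\limsup_nN_{u_n-U_b}(\kappa R_n)$. Lemma \ref{lem:cacc} with $\eps=1/8$ gives
\[
\mathsf n(\kappa/4)\leq\tfrac18\mathsf n(\kappa)+C\kappa,\qquad\mathsf n(1/4)\leq C.
\]
Hence $\mathsf n(4^{-k})\leq C_34^{-k}$, with $C_3$ independent of $\theta$. If $\theta=4^{-k}$ is chosen so that $C_3\theta<\theta^\mu$, this contradicts \eqref{contra}.\qed

\section{Existence and decay}\label{sec:ex}

We now assume \eqref{H} and \eqref{D}.

\begin{proposition}\label{prop:decay}
Suppose that $\|F\|_{L^2(\Om\cap B(x,1))}\leq r(x)^{-2}$ for all $x\in\Om$. Then $u:=S(F,0)$ is well defined, and $\|u\|_{H^1(\Om\cap B(x,1))}\ls r(x)^{-1}$ for all $x\in\Om$.
\end{proposition}

\begin{proof}
We have $D(\la,y)\ls\la^{-1/2}$. So Corollary \ref{cor:ex} applies and gives the bound when $r(x)$ is bounded. By Lemma \ref{lem:int}, it remains to show that for large dyadic $R$
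\begin{equation}\label{whit}
\|u\|_{L^2(W_R(y))}\ls R^{3/2}.
\end{equation}
Let $g$ be supported in $W_R(y)$ with $\|g\|_{L^2}=1$, and let $w:=S^*(0,g)$. Then $\|w\|_E\ls R$. By Lemma \ref{lem:S} and truncation of $F$,
\[
\Big|\int g\cdot u\Big|\leq\int_\Om|F||\na w|.
\]

We first estimate $w$ far from $W_R(y)$. Let $\rho\geq R$, and let $\ff'$ vanish in $Q_\rho(y)$, with $\|\ff'\|_*=1$. By \eqref{in},
\[
|\langle\ff',w\rangle|=\Big|\int g\cdot S\ff'\Big|\ls R^{5/2}N_{S\ff'}(R)\ls R^{5/2}N_{S\ff'}(\rho)\ls R^{5/2}\rho^{-3/2}.
\]
Hence $\|w\|_{E,\Om\setminus Q_\rho(y)}\ls R^{5/2}\rho^{-3/2}$.

Split $\Om$ into $A_R:=Q_{4R}(y)$ and the sets $A_\rho:=Q_{4\rho}(y)\setminus Q_{2\rho}(y)$, $\rho\geq2R$. We claim that
\begin{equation}\label{annulus}
\int_{A_\rho}|F||\na w|\ls R^{5/2}\rho^{-1}\qquad(\rho\geq R).
\end{equation}
On $A_\rho\cap\{t\geq\rho^3/64\}$, the $L^2$ norm of $F$ is $O(\rho^{1/2})$, and the Cauchy-Schwarz inequality suffices. Any other point of $A_\rho$ lies above some $y'$ such that $Q_{\rho/4}(y')$ does not meet $W_R(y)$ and
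\[
N_w(\rho/4,y')\ls R^{5/2}\rho^{-3}.
\]
For dyadic $\la\leq\rho/4$, consider the layer $(\la/2)^3\leq t<\la^3$ (or $t<1$ if $\la=1$). Its intersection with $A_\rho$ is covered by $O(\rho^2/\la^2)$ boxes $Q_\la(y')$, with $y'$ as above. In each of them, the $L^2$ norm of $F$ on the layer is $O(\la^{1/2})$, and we bound $\na w$ by \eqref{in2}. The total is at most
\[
C\sum_{\la\leq\rho/4}\frac{\rho^2}{\la^2}\,\la^{1/2}\,\la^{3/2}\big((\la/\rho)^{1/2}+\delta(\la)\big)R^{5/2}\rho^{-3}\ls R^{5/2}\rho^{-1},
\]
thanks to \eqref{D}. This proves \eqref{annulus}. Summing over $\rho\geq R$ gives \eqref{whit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $V$ be given by Lemma \ref{lem:lift}. An integration by parts in $x_3$ shows that $LV=(F,0)$, with
\[
F:=\na V+\Big(\int_{x_3}^\infty e_3\times V\Big)\otimes e_3.
\]
This field vanishes in $\Om\setminus\Om^b$, and $\|F\|_{L^2_{uloc}(\Om)}\ls\mathcal N$. So $u:=V-S(F,0)$ is a solution. Proposition \ref{prop:decay} gives the first bound in \eqref{decay}, whence $M_u(R,0)\to0$. Lemma \ref{lem:int} gives the second bound. In particular $|\na u|^2\ls\mathcal N^2(1+t)^{-4/3}$ for $t\geq0$, and \eqref{grad} follows.

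The difference of two solutions with $M\to0$ satisfies $N(R)\to0$, by \eqref{MN}. Letting $R\to\infty$ in \eqref{in}, we see that it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u^\ell$ be the solution given by Theorem \ref{thm1}. Since $u^\ell-u_0$ extends by zero across $\Gamma$, the Sobolev inequality gives $\|u^\ell\|_X\ls\mathcal N'$. In the same way, Proposition \ref{prop:decay} gives
\[
\|S(u\otimes u',0)\|_X\ls\|u\|_X\|u'\|_X.
\]
By the uniqueness part of Theorem \ref{thm1}, a field with $\|u\|_X<\infty$ solves the nonlinear problem if and only if $u=u^\ell+S(u\otimes u,0)$. The contraction principle applies when $\eps_0$ is small.
\end{proof}

\section{Uniqueness and general data}\label{sec:uni}

We still assume \eqref{H} and \eqref{D}. For $b\in\Pi$, define $\cE_b:=U_b-S(LU_b)\in\cH$. By \eqref{Ub} and \eqref{exbound}, $L\cE_b=0$ and
\begin{equation}\label{Eb}
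N_{\cE_b-U_b}(R,y)+N_{\cE_b-b}(R,y)\ls|b|\sum_{\la\geq R}\delta(\la).
\end{equation}
The right-hand side tends to zero as $R\to\infty$. In particular $N_{\cE_b}(R)\approx|b|$ for large $R$.

\begin{proposition}\label{prop:out}
Let $0<\mu<1$, $u\in\cH$ and $Lu=\ff$, and suppose that $N_u(R,y)=o(R^\mu)$ as $R\to\infty$. Then there is $b\in\Pi$, depending on $y$, such that for all $R\geq1$
\[
N_{u-\cE_b}(R,y)\ls\sum_\la\min\big(1,(R/\la)^\mu\big)D(\la,y).
\]
\end{proposition}

\begin{proof}
Let $e(R):=\min_{b\in\Pi}N_{u-\cE_b}(R)$, and let $b(R)$ be a minimizer. Apply Lemma \ref{lem:key} to $u-\cE_{b(R)}$, with an exponent in $(\mu,1)$. Then use \eqref{Eb} to replace the resulting field $U_{b'}$ by $\cE_{b'}$. For $R$ larger than some dyadic $R_1$, this gives
\[
e(\theta R)\leq\theta^\mu e(R)+CD(R).
\]
As $e(R)=o(R^\mu)$, iteration yields $e(\rho)\ls\sum_{\la\geq\rho}(\rho/\la)^\mu D(\la)$ for dyadic $\rho\geq R_1$. Increasing $R_1$ if necessary, we also have $|b(2\rho)-b(\rho)|\ls e(2\rho)$. So $b:=b(R_1)$ satisfies
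\[
N_{u-\cE_b}(R)\ls\sum_{R_1\leq\rho\leq R}e(\rho)
\]
for dyadic $R\geq R_1$. This proves the claim for such $R$, and the other values follow by comparison.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) The field $\cE_b-b$ solves the homogeneous equations in $\Om$. By \eqref{Eb} and Lemma \ref{lem:int}, it belongs to $H^1_{uloc}(\Om)$ and tends to zero uniformly as $t\to\infty$. If $u$ is a solution with $u_0=0$ and $M(R)=O(R^\mu)$, $0<\mu<1$, then $N(R)=O(R^\mu)$ by \eqref{MN}. Proposition \ref{prop:out}, with a slightly larger exponent and $\ff=0$, shows that $u=\cE_b$ for some $b$.

In (ii) and (iii), we set $g:=\vartheta*\nu$. By Lemma \ref{lem:lift} and Theorem \ref{thm1}, the datum $u_0-ge_3$ has a solution in $H^1_{uloc}(\Om)$. So we may replace $u_0$ by $ge_3$. Let $v$ be given by Lemma \ref{lem:flat}, and set $U:=U[v]$, $\ff:=LU$. Recall that $U=ge_3$ in $\Om^b$.

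(ii) Normalize $\|u_0\|_{H^1_{uloc}}=1$. By Lemma \ref{lem:approx} and \eqref{dnorm}, $D(\la,0)\ls\delta(\la)\log(2\la)$. Apply Proposition \ref{prop:out} with $\mu=1/2$ to $S(\ff\mathbf 1_{Q_n(0)})$, subtract the resulting Ekman flows, and take a weak limit as $n\to\infty$. We obtain $w\in\cH$ with
\[
Lw=\ff,\qquad N_w(R,0)\ls\log(2R).
\]
Then $u:=U-w$ is a solution. Given $x\in\Om$, take a dyadic $R\approx2+|x_h|+r(x)$ with $R\geq|x_h|$. We have $N_w(R,x_h)\ls\log R$, and $D(\la,x_h)\ls\delta(\la)\log R$ for $\la\leq R$. So \eqref{in} gives $N_w(\rho,x_h)\ls\log R$ for all $\rho\leq R$. This is the required bound when $r(x)$ is bounded. Otherwise we take $\rho\approx r(x)$ and apply Lemma \ref{lem:int} to $u$.

(iii) In this part constants may depend on $g$ and $u$, but not on $y$ or $R$. If $\cT g$ is bounded, so is $v$. Then $D(\la,y)\ls\delta(\la)$ for all $y$, and $U-S\ff$ is a solution. It belongs to $H^1_{uloc}(\Om)$ by \eqref{exbound} and Lemma \ref{lem:int}.

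Conversely, let $u\in H^1_{uloc}(\Om)$ be a solution. Lemma \ref{lem:int} gives $|\na u|\ls r^{-1}$ for $t\geq0$, so that $N_u(R,y)\ls1$. Set
\[
m(R):=1+\sup_{y\in\R^2,\ 0\leq z\leq R^3}|v(y,z)-v(y,0)|,\qquad\Sigma(R):=\sum_{\la\leq R}\delta(\la)m(\la).
\]
By \eqref{vder}, $m$ is finite and $m(2R)\leq m(R)+C$. Going up to height $R^3$ and back, we also see that
\begin{equation}\label{osc}
|v(x_h,z)-v(y,0)|\ls m(R)\qquad\text{for }|x_h-y|\leq R,\ 0\leq z\ls R^3.
\end{equation}

Fix $y$. Let $b^y\in\Pi$ have horizontal part $v_h(y,0)$, so that $v(y,0)-b^y=g(y)e_3$. Let $U^y:=U[v-b^y]$. Then $u-U^y\in\cH$, it has $N(R,y)=O(\log R)$, and its source satisfies $D(\la,y)\ls\delta(\la)m(\la)$. Proposition \ref{prop:out} with $\mu=1/2$ provides $b\in\Pi$ such that, for dyadic $R$,
\[
N_{u-U^y-\cE_b}(R,y)\ls\Sigma(R).
\]
Taking $R$ equal to a large constant shows that $|b|\ls1$. Therefore $M_{U^y}(R,y)\ls1+\Sigma(R)$ for all dyadic $R$. On the other hand, Lemma \ref{lem:approx} and \eqref{vder} give
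\[
U^y=v(y,R^3)-v(y,0)+O(1+\delta(R)m(R))\quad\text{on }W_R(y).
\]
Since $y$ is arbitrary, we conclude that
\[
m(R)\leq C+C\sum_{\la\leq R}\delta(\la)m(\la).
\]
By \eqref{D}, there is $\la_0$ with $C\sum_{\la\geq\la_0}\delta(\la)\leq1/2$. As $m$ is nondecreasing, the terms with $\la\geq\la_0$ can be absorbed, and $m$ is bounded. By \eqref{osc}, so is $v_h(\cdot,0)=\cT g$.
\end{proof}

\section{Loss of uniqueness without the Dini condition}\label{sec:counter}

We prove Theorem \ref{thm3}, so $a=0$. The idea is to choose first a slowly decaying solution of \eqref{red}, and then a bottom to which it is tangent.

We may replace $\delta$ by $\min(\delta,1/(4+\log R))$. This is still a modulus, and it still violates \eqref{D}, because a nonincreasing function satisfying \eqref{D} is $o(1/\log R)$. In particular Section \ref{sec:est} applies.

Let $\kappa>0$ be small; in Steps 1 and 2, constants do not depend on $\kappa$. Set
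\[
\eps_j:=\kappa\delta(2^j),\qquad m_0:=1,\qquad m_{j+1}:=(1-\eps_j)m_j.
\]
Then $m_j\to0$, because \eqref{D} fails, and hence $\sum_{j\geq k}\eps_jm_j=m_k$. The sequences $2^{j/4}\eps_j$ and $2^{j/4}m_j$ are nondecreasing. We write $\eps(\rho):=\eps_k$ and $m(\rho):=m_k$ for $2^k\leq\rho<2^{k+1}$. In this section $\rho:=1+|x_h|+z^{1/3}$.

\emph{Step 1: a solution of the reduced system.} Take $g_*\in C_c^\infty(\{1<|x_h|<2,\ |x_2|<|x_1|\})$, odd in $x_1$, with $x_1g_*\geq0$ and
\[
\frac1{2\pi}\int\frac{x_1}{|x_h|^3}\,g_*\,dx_h=1.
\]
Let $v_*$ be given by \eqref{fourier} with $g=g_*$. At $z=0$ its stream function is $(2\pi|x_h|)^{-1}*g_*$. This function is odd in $x_1$, and $v_*(0,0)=e_2$. A dyadic decomposition in $\xi$ gives $|\pa^\alpha v_*|\ls\rho^{-2-[\alpha]}$. Define
\[
v(x_h,z):=\sum_{j\geq0}\eps_jm_j\,v_*(2^{-j}x_h,8^{-j}z).
\]
This field solves \eqref{red}. Splitting the sum at $2^j\approx\rho$, we find
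\begin{equation}\label{vslow}
|v-m(\rho)e_2|\ls\eps(\rho)m(\rho),\qquad|\pa^\alpha v|\ls\eps(\rho)m(\rho)\rho^{-[\alpha]}\quad(\alpha\neq0).
\end{equation}

\emph{Step 2: the bottom.} In this step $z=0$. The function $g:=v_3$ is supported in $\{|x_h|\geq1,\ |x_2|\leq|x_1|\}$, and $x_1g\geq0$. Write $v_h=\na^\perp\psi$, with $\psi=0$ on $\{x_1=0\}$. For small $\kappa$ we have $\pa_1\psi=v_2\approx m(\rho)$. Since $m$ varies slowly, $|\psi|\approx|x_1|m(\rho)$.

The level lines of $\psi$ are graphs over the $x_2$ axis, with slope $v_1/v_2=O(\eps(\rho))$. Consider the one through $(\ell,0)$. Along it, $\rho\approx1+|\ell|+|x_2|$. It meets the support of $g$ only if $|\ell|\geq1/2$, and only where $|x_2|\ls|\ell|$. Integrating along these lines, we define
\[
\om:=\int_{-\infty}^{x_2}\frac g{v_2}\,dx_2\quad\text{if }\ell\geq0,\qquad\om:=-\int_{x_2}^\infty\frac g{v_2}\,dx_2\quad\text{if }\ell\leq0.
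\]
Then $\om$ is smooth and nonnegative, it vanishes on the lines with $|\ell|<1/2$, and
\begin{equation}\label{tangent}
v_h\cdot\na\om=v_3\qquad\text{at }z=0.
\end{equation}

Let $|\ell|\geq1/2$ and $\bar\ell:=1+|\ell|$. By \eqref{vslow}, $|\na(g/v_2)|\ls\eps(\rho)/\rho$. So, in the coordinates $(\psi,x_2)$, we have $|\pa_\psi\om|\ls\eps(\bar\ell)/m(\bar\ell)$. Along the line, $|x_1|m(\rho)\approx|\ell|m(\bar\ell)$, and in particular $|\ell|\ls|x_1|$. Therefore, in Cartesian coordinates,
\[
|\pa_1\om|\ls\eps(\bar\ell)\frac{m(\rho)}{m(\bar\ell)}\approx\frac{|\ell|\,\eps(\bar\ell)}{|x_1|}\ls\eps(1+|x_1|).
\]
Then \eqref{tangent} gives $|\pa_2\om|\ls\eps(\rho)\leq\eps(1+|x_2|)$. Thus $\om$ is Lipschitz, and for $R\geq1$ and $|x-y|\leq R$,
\[
|\om(x)-\om(y)|\ls\int_0^R\eps(1+\tau)\,d\tau\ls\kappa R\,\delta(R).
\]
So \eqref{H} holds if $\kappa$ is small enough. We now fix $\kappa$.

\emph{Step 3: an exact solution.} On $\Om\subset\{x_3>0\}$, with $z=x_3$, set $U:=v-(\Delta_hv_h^\perp,0)$. By \eqref{red}, $U$ is divergence free, and
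\[
-\Delta U+e_3\times U+\na\psi=f:=-\pa_3^2v+(\Delta\Delta_hv_h^\perp,0)=O(\rho^{-4}).
\]
Since $r\ls\rho$ and $\int_{\R^3_+}\rho^{-6}<\infty$, the source $\ff:=(0,f)$ satisfies $\|\ff\|_*<\infty$.

Next, $\om\ls|x_h|$, so \eqref{vslow} and \eqref{tangent} give
\[
(U_3-\na\om\cdot U_h)|_\Gamma=O((1+|x_h|)^{-2}).
\]
This function is the divergence of its convolution with $x_h/(2\pi|x_h|^2)$, which is bounded. By \eqref{fluxes}, the datum $U|_{\Om^b}$ satisfies \eqref{comp}. Let $V$ be its lifting from Lemma \ref{lem:lift}. We have $D_{LV}(\la,y)\ls\la^{-1/2}$ and $\Theta(\rho',\la)\ls(\la/\rho')^{1/4}$ for $\rho'\leq\la$. Corollary \ref{cor:ex} therefore defines $S(LV)$, and $N_{S(LV)}(R,y)\ls R^{-1/2}$. Set
\[
u:=U-V-S\ff+S(LV).
\]
Then $u\in\cH$, $Lu=0$, and $N_{u-U}(R,y)\ls R^{-1/2}$ uniformly in $y$. For large $R$, \eqref{vslow} gives $M_U(R,0)\gtrsim m(R)\gtrsim R^{-1/4}$. Hence $u\neq0$. Finally, $|U|\ls m(r)$ and $\na U$ is bounded, so $\sup_yM_u(R,y)\to0$ as $R\to\infty$. By Lemma \ref{lem:int}, $u$ belongs to $H^1_{uloc}(\Om)$ and tends to zero uniformly as $t\to\infty$.\qed

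\appendix

\section{Proof of Lemma \ref{lem:lift}}

The change of variables $x\mapsto(x_h,t)$, combined with $u\mapsto(u_h,u_3-\na_hh\cdot u_h)$, preserves the divergence and the space $H^1_{uloc}$. So we may assume that $h=0$. The function $q:=\na\cdot((1-\eta)u_0)=-\eta_0'(t)u_{0,3}$ is supported in $\{1\leq t\leq2\}$, and
\[
\int q\,dt=\na_h\cdot G',\qquad G':=\int_0^2(1-\eta)u_{0,h}\,dt-G\in L^2_{uloc}(\R^2).
\]
For each $y\in\R^2$, the function
\[
q_y(x):=\vartheta(x_h-y)\big[q(x)-\eta_0'(t)\,(\vartheta*\na_h\cdot G')(y)\big]
\]
has zero mean in the cylinder $B(y,1)\times(0,3)$. Bogovskii's operator on this cylinder gives $Z_y\in H^1_0$ with $\na\cdot Z_y=q_y$ and $\|Z_y\|_{H^1}\ls\mathcal N$. Then
\[
V:=(1-\eta)u_0-\int_{\R^2}Z_y\,dy-\eta_0'(t)\,(\vartheta*\vartheta*G',0)
\]
has the required properties.

For the second claim, the flux of $u_0-(\vartheta*\nu)e_3$ is $\nu-\vartheta*\nu=\na_h\cdot(\na_hk*\nu)$. Here $k$ is the two-dimensional analogue of the kernel in the proof of Lemma \ref{lem:cacc}. Its gradient is integrable and compactly supported, so $\na_hk*\nu\in L^2_{uloc}$.\qed

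\section{Proof of Lemma \ref{lem:int}}

We may assume that $R$ is dyadic. Applying $\pa_3-\Delta\curl$ to \eqref{vort}, we get
\[
Pu=\mathcal R(\pa)F,\qquad P:=-\pa_3^2-\Delta^3,\qquad P(\xi)=\xi_3^2+|\xi|^6.
\]
The monomials $\pa^\alpha$ in $P$ have $[\alpha]\geq6$. Those in $\mathcal R$ have $[\alpha]\geq5$ and $|\alpha|\leq5$.

Let $\hat\phi\in C_c^\infty(\R^3)$ be equal to $1$ near $0$, and let $\hat\phi_\la(\xi):=\hat\phi(\la\xi_h,\la^3\xi_3)$. Define
\[
\hat E_1:=\frac{1-\hat\phi_1}P,\qquad\hat E_\la:=\frac{\hat\phi_{\la/2}-\hat\phi_\la}P\quad(\la\geq2),\qquad E:=\sum_{\la\leq R}E_\la.
\]
Then $PE=\delta_0-\phi_R$, where $\delta_0$ is the Dirac mass. The kernel $E_1$ has a symbol of order $-6$, and it is smooth and rapidly decreasing away from the origin. For $\la\geq2$, we have $E_\la(x)=\la K_\la(x_h/\la,x_3/\la^3)$, where the functions $K_\la$ form a bounded family in $\mathcal S(\R^3)$.

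Let $\chi$ be a fixed smooth function of $(x_h/R,x_3/R^3)$, supported in $\cC_{R/2}$ and equal to $1$ on $\cC_{R/4}$. On the support of $\na\chi$ we have $|\pa^\alpha E|\ls R^{1-[\alpha]}$. Hence
\[
P(\chi E)=\delta_0-J,\qquad J:=\chi\phi_R-[P,\chi]E,\qquad|\pa^\alpha J|\ls R^{-5-[\alpha]}\mathbf 1_{\cC_{R/2}}.
\]
On $B(0,1)$ we thus obtain
\[
u=J*u+\sum_{\la\leq R}\mathcal R(\pa)(\chi E_\la)*F.
\]
The derivative $\pa^\alpha$ of the first term is bounded by $CR^{-5/2-[\alpha]}\|u\|_{L^2(\cC_R)}$. This settles the case $F=0$. The term $\la=1$ is an operator of order $-1$ with rapidly decreasing kernel, so it maps $L^2_{uloc}$ to $H^1_{uloc}$ uniformly in $R$. For $\la\geq2$, the kernel $\mathcal R(\pa)(\chi E_\la)$ has norm $O(\la)$ in $W^{1,1}(\R^3)$. Summing over $\la\leq R$ gives the result.\qed

\end{document}
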